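# Locked Solids of Soft-Core Dipolar Bosons in Optical Lattice Layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider soft-core bosons in one or two square lattice layers, with perpendicular dipoles and the untruncated $1/r^3$ interaction. Simulations have found checkerboard solids and supersolids in this system. They have also indicated that the solids of two layers become independent beyond about 2.8 lattice spacings. We prove that no such decoupling occurs in the thermodynamic limit. At every separation, filling, hopping and temperature, each Bragg peak of one layer appears with the same weight in the interlayer structure factor. This covers supersolids on both the hole and the particle side. We also prove that the singly and multiply occupied checkerboards exist at strong coupling, in a single layer and in the bilayer, with a coupling threshold that stays bounded as the layers are pulled apart. Finally, we estimate the system size needed to see the locking.

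## I. Introduction

Dipolar solids have now been observed with magnetic atoms in an optical lattice [1], and bilayers of such atoms have been prepared at subwavelength separation [2]. It is therefore useful to know which features of the computed phase diagrams hold for large systems with the full interaction.

Grimmer, Safavi-Naini, Capogrosso-Sansone and Söyler [3] simulated soft-core dipolar bosons at $U/t=20$ on lattices of up to $24\times24$ sites. Their phase diagram contains a checkerboard at filling $1/2$ (CDW I), a doubly occupied checkerboard at filling $1$ (CDW II), and supersolids on both sides of half filling. For a bilayer, treated with a truncated interaction, they report a pair checkerboard at small separation and uncorrelated checkerboards for $d_z/a>2.8$. Paired solids and supersolids at small separation were also found by mean-field and Monte Carlo methods [4]. In the continuum, aligned crystals appear in classical calculations and in quantum simulations [5]. We know of no proof of alignment for quantum layers, and of no proof that the soft-core solids exist with the full interaction.

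Here we establish both. Theorem 1 excludes independent density order in the two layers throughout the phase diagram. Theorem 2 proves CDW I, CDW II and their higher analogues at strong coupling. Together they show that the pair checkerboard extends to arbitrarily large separation. We do **not** prove that the doped solids are superfluid, and Theorem 2 does not reach the numerical couplings of Ref. [3].

The proof of Theorem 1 is Gaussian domination [6], applied to the exchange of the two layers. Lieb, and Kubo and Kishi, used the same idea for the two spin species of the Hubbard model [7]. Reflection positivity of dipolar interactions goes back to Ref. [8]. Theorem 2 uses space-time contours, as in the theory of short-range quantum models [9], and Dobrushin's shift [10]. Enlarging contours to control a long-range tail follows the idea of Fröhlich and Spencer [11]. The additional difficulties here are unbounded occupations and an exponentially weak coupling between the two checkerboards.

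Section II defines the model. Section III proves the locking and gives finite-size estimates. Section IV states the strong-coupling result and analyzes the classical energy. Section V controls quantum and thermal fluctuations, and Sec. VI concludes.

## II. System Hamiltonian

Each layer $\alpha=1,2$ is an $L\times L$ periodic lattice with $L$ even and unit spacing. The layers lie directly above one another at distance $d=d_z/a$, with no tunneling between them. With $(f,g)=\sum_x f_xg_x$ and $V=V_{\rm dd}>0$,

$$
H=\sum_{\alpha}\Big[-t\sum_{\langle xy\rangle}(a^\dagger_{\alpha x}a_{\alpha y}+{\rm h.c.})+\frac U2\sum_x n_{\alpha x}(n_{\alpha x}-1)+\frac V2(n_\alpha,W_0n_\alpha)-\mu N_\alpha\Big]+V(n_1,W_dn_2).\tag{1}
$$

Here $t\ge0$. The operators $W_0$ and $W_d$ are convolutions with

$$
w_0=\frac1{r^3}\quad(w_0(0)=0),\qquad w_d=\frac{r^2-2d^2}{(r^2+d^2)^{5/2}},
$$

summed over all periodic images. Their eigenvalues are $\hat w(q)=\sum_{x\in\mathbb Z^2}w(x)e^{-iq\cdot x}$. The case $d=\infty$ gives two copies of the single layer.

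Since $w_d=-\partial_d^2(r^2+d^2)^{-1/2}$, Poisson summation gives

$$
c(q):=-\hat w_d(q)=2\pi\sum_{p\in q+2\pi\mathbb Z^2}|p|\,e^{-d|p|}>0\qquad(d<\infty).\tag{2}
$$

Thus $\mathsf C=-W_d$ is positive definite, although $w_d$ changes sign.

We let $N_1$ and $N_2$ range over the same set of values, which includes the canonical and grand canonical ensembles. We assume that the partition function $Z$ and $\langle N_\alpha^2\rangle$ are finite. We write $\beta=1/T$, $Q=(\pi,\pi)$, and $n$ for the mean filling of one layer.

In the worldline representation a layer is a periodic, piecewise constant trajectory $n_\alpha(\tau)$, $0\le\tau\le\beta$. Each jump $x\to y$ has weight $t\sqrt{n_x(n_y+1)}\,d\tau$. Completing the square in the interlayer term gives

$$
Z=B(\nu,\nu),\qquad B(\nu,\nu')=\iint e^{-\frac V2\int_0^\beta(n_1-n_2,\,\mathsf C(n_1-n_2))\,d\tau}\,d\nu(n_1)\,d\nu'(n_2).\tag{3}
$$

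The positive measure $\nu$ contains the intralayer weights and the factor $\exp[\frac V2\int(n_\alpha,\mathsf Cn_\alpha)d\tau]$. By (2), the kernel in (3) is a Gaussian in $n_1-n_2$ and hence positive definite. Therefore

$$
B(\nu',\nu'')^2\le B(\nu',\nu')\,B(\nu'',\nu'')\tag{4}
$$

for positive measures on real-valued trajectories. Moreover, $B$ is unchanged when both measures are translated by the same function.

## III. Locking of the layers

A bar denotes the average over imaginary time. Define

$$
S_{\alpha\alpha'}(q)=\frac1{L^2}\sum_{x,y}e^{iq\cdot(x-y)}\langle n_{\alpha x}n_{\alpha'y}\rangle,\qquad m_\alpha=\frac1{L^2}\sum_x e^{iQ\cdot x}n_{\alpha x},
$$

and $\epsilon_q=4-2\cos q_1-2\cos q_2$.

**Theorem 1.** *The following hold for all $t,U,\mu,T,L$ and all $0<d<\infty$, including hard-core bosons.*

*(a) For every real $f$,*
$$\big\langle e^{(f,\bar n_1-\bar n_2)}\big\rangle\le \exp\Big[\frac{T}{2V}(f,\mathsf C^{-1}f)\Big].\tag{5}$$

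*(b) For every $q$,*
$$0\le S_{11}(q)-S_{12}(q)\le\frac{T}{2Vc(q)}+\frac12\sqrt{\frac{t\,n\,\epsilon_q}{Vc(q)}}.\tag{6}$$

*(c) The free energy at fixed particle numbers satisfies*
$$F(N_1,N_2)\ge\tfrac12\big[F(N_1,N_1)+F(N_2,N_2)\big]+\frac{Vc(0)}{2L^2}(N_1-N_2)^2.$$

A Bragg peak is a contribution to $S_{11}$ of order $L^2$, while the right side of (6) is bounded at fixed filling. Every Bragg peak therefore has the same weight in $S_{12}$, whatever its wave vector and whether or not the system is superfluid. Independently positioned crystals would give no such peak in $S_{12}$.

Parts (b) and (c) survive the limit $T\to0$. By (c), a grand canonical ground state always has $N_1=N_2$, so holes or particles enter the two layers in equal numbers.

*Proof.* (a) Let $\nu^h$ be $\nu$ translated by a time-independent function $h$. Equation (4) gives $B(\nu,\nu^h)\le Z$, which reads

$$\big\langle e^{\beta V(h,\mathsf C(\bar n_1-\bar n_2))}\big\rangle\le e^{\beta V(h,\mathsf Ch)/2}.$$

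Now put $f=\beta V\mathsf Ch$.

(b) Let $X=(f,n_1-n_2)$. Expanding (5) to second order gives $b:=\langle\bar X^2\rangle\le T(f,\mathsf C^{-1}f)/V$.

We pass to equal times as in Ref. [6]. In an eigenbasis of $H$ there is a positive measure $\rho$ of mass $b$, in the variable $z=\beta(E_i-E_j)$, with

$$\langle X^2\rangle=\int\tfrac z2\coth\tfrac z2\,d\rho,\qquad\beta\langle[X,[H,X]]\rangle=\int z^2d\rho .$$

Since $y\coth y\le1+|y|$,

$$\langle X^2\rangle\le b+\tfrac12\sqrt{b\,\beta\langle[X,[H,X]]\rangle}.$$

The double commutator is $t\sum_{\alpha,\langle xy\rangle}(f_x-f_y)^2(a^\dagger_{\alpha x}a_{\alpha y}+{\rm h.c.})$, and $a_x^\dagger a_y+{\rm h.c.}\le n_x+n_y$.

Add the inequalities for $f=L^{-1}\cos q\cdot x$ and $f=L^{-1}\sin q\cdot x$. The left sides sum to $2(S_{11}-S_{12})$. The two values of $b$ sum to at most $T/[Vc(q)]$, and the double commutators to at most $4tn\epsilon_q$. The Cauchy–Schwarz inequality gives (6).

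(c) Let $\nu_N$ be the restriction of $\nu$ to $N$ particles, and take the constant $h=(N_1-N_2)/L^2$. Then $n_1-n_2-h$ has zero spatial mean, so

$$B(\nu_{N_1},\nu_{N_2})=e^{-\beta Vc(0)(N_1-N_2)^2/2L^2}B(\nu_{N_1},\nu_{N_2}^h).$$

Apply (4). ∎

Taking $f\propto e^{iQ\cdot x}$ in (5) and optimizing gives the finite-size bound

$$
{\rm Prob}\big(|\bar m_1-\bar m_2|\ge u\big)\le2\exp\Big[-\frac{Vc(Q)L^2u^2}{2T}\Big],\qquad c(Q)\ge8\sqrt2\,\pi^2e^{-\sqrt2\pi d}.\tag{7}
$$

The exponent cannot be improved. At $t=0$ the two stackings of perfect half-filled checkerboards have $u=0$ and $u=1$, and they differ in energy by exactly $Vc(Q)L^2/2$.

As an illustration, take $V/T=60$ and $u=0.8$. The exponent in (7) equals one at $d\approx2.8$, $3.2$ and $3.8$ for $L=12$, $24$ and $100$. The threshold of Ref. [3] thus has the size expected of a finite-size crossover. This comparison is only indicative, because those runs truncated the interaction and tested dependence on initial conditions, whereas (7) concerns equilibrium with the full interaction.

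## IV. Solid phases at strong coupling

For an integer $k\ge1$, let ${\rm CB}_+$ have $k$ particles on the even sites and none on the odd sites, and let ${\rm CB}_-$ be its translate. The cases $k=1,2$ are CDW I and CDW II. Put $w_\pm=w_0\pm w_d$ and

$$
U'=U+V\hat w_+(Q),\qquad\gamma=\frac{\max(0,-U')}{4V},\qquad\mu_k=\frac{k-1}2U+\frac k2V\hat w_+(0)-2k\gamma V .
$$

Equation (10) below defines a continuous function $\kappa(d)>0$ on $0<d\le\infty$.

**Theorem 2.** *Fix $k\ge1$ and $\eta,\delta>0$. There is an $\varepsilon>0$, depending only on $k,\eta,\delta$, with the following property. Suppose that $\gamma\le\kappa(d)-\eta$, and also that $\gamma\ge\eta$ if $k\ge2$. Suppose that $t$, $T$ and $|\mu-\mu_k|$ are at most $\varepsilon V$. Then, in the grand canonical state, for all sufficiently large $L$ with $\beta V\le e^L$,*

$$|n-k/2|\le\delta,\qquad\langle m_\alpha^2\rangle\ge k^2/4-\delta .$$

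*If $d<\infty$, then also $\langle m_1m_2\rangle\ge k^2/4-\delta$.*

The condition $\beta V\le e^L$ allows both a fixed temperature and the zero-temperature limit $T=V/L$.

For any $d_0>0$, $\kappa$ is bounded below and $c(Q)$ is bounded above on $d\ge d_0$. Hence one fixed choice of $U/V$ and $t/V$ gives the pair checkerboard at *every* separation $d_0\le d<\infty$.

For a single layer, the standard square-lattice sums [12] give $\hat w_0(Q)=-2.6459$ and $4\kappa(\infty)=1.6155$. Theorem 2 then gives, at small hopping,

- CDW I for $U/V>1.031$;
- CDW II, and every higher checkerboard, for $1.031<U/V<2.645$.

At $U/t=20$ the upper end corresponds to $V/t=7.56$, to be compared with the simulated onset $8.075$ [3].

The proof starts by expressing the classical energy through defects. Let $\theta_s(p)=\sum_{j\in\mathbb Z}e^{-sj^2+ijp}$. Away from the origin,

$$
w_\pm=\int_0^\infty v_\pm(s)e^{-sr^2}ds,\qquad v_\pm(s)=2\sqrt{s/\pi}\,\big[1\pm(1-2sd^2)e^{-sd^2}\big].
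$$

The bracket lies strictly between $0$ and $2$. Define

$$\phi_s(p)=\frac{\theta_s(p)-\theta_s(\pi)}{2+2\cos p}.$$

The origin cancels in the difference $\hat w_\pm(q)-\hat w_\pm(Q)$, and we obtain

$$
\hat w_\pm(q)-\hat w_\pm(Q)=\sum_{i=1,2}(2+2\cos q_i)\,\hat M_i^\pm(q),\tag{8}
$$

$$
\hat M_i^\pm(q)=\frac12\int_0^\infty v_\pm(s)\,\phi_s(q_i)\,\big[\theta_s(q_{3-i})+\theta_s(\pi)\big]\,ds.\tag{9}
$$

**Lemma 1.** *We have*

$$
\hat M_i^\pm(q)\ge\kappa(d):=\min_\pm\int_0^\infty v_\pm(s)\phi_s(\pi)\theta_s(\pi)\,ds>0.\tag{10}
$$

*Uniformly in $d$, the real-space kernels are $O((1+|x|)^{-3})$ and their lattice gradients are $O((1+|x|)^{-4})$.*

*Proof.* With $z=e^{-s}$, Jacobi's triple product reads

$$\theta_s(p)=\prod_{j\ge1}(1-z^{2j})\big[(1-z^{2j-1})^2+z^{2j-1}(2+2\cos p)\big].$$

This is a power series in $2+2\cos p$ with positive coefficients. Both $\theta_s$ and $\phi_s$ are therefore positive and minimal at $p=\pi$, which proves (10).

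For $s\ge1$, the $l$-th Fourier coefficient of $\phi_s$ is

$$\sum_{j>|l|}(-1)^{j-|l|-1}(j-|l|)e^{-sj^2}=O(e^{-s-|l|}).$$

This part of (9) thus has an exponentially decaying kernel.

For $s\le1$ use $\theta_s(p)=\sqrt{\pi/s}\sum_je^{-(p-2\pi j)^2/4s}$. On $[-\pi,\pi]$, the $l$-th derivatives of $\theta_s$, $\phi_s$ and the constant $\theta_s(\pi)$ are bounded by $C_ls^{-(l+1)/2}e^{-p^2/Cs}$. Near $p=\pm\pi$ the division by $2+2\cos p$ costs two derivatives, which the exponentially small factor absorbs.

Integration by parts bounds the Fourier coefficients by $C(1+\sqrt s\,|j|)^{-6}$, and their differences by $\sqrt s$ times this. Integrating against $v_\pm\le4\sqrt{s/\pi}$ gives the stated decay. Summing over periodic images preserves it. ∎

Continuity of $\kappa$ follows from dominated convergence. Since $\phi_s(\pi)=\frac12\partial_s\theta_s(\pi)$, an integration by parts gives

$$4\kappa(\infty)=\int_0^\infty\frac{1-\theta_s(\pi)^2}{\sqrt{\pi s}}\,ds,$$

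which is the Madelung constant of the square lattice.

For a bond $b=xy$ put $D_{\alpha b}=n_{\alpha x}+n_{\alpha y}-k$. Let $M$ act on the combinations $(D_1\pm D_2)/\sqrt2$ through (9), and let $M'=M-\gamma$, so that $M'\ge\eta$. Up to a constant, the diagonal part of $H$ is

$$
\begin{aligned}
\mathcal E={}&\frac V2(D,M'D)+\gamma V\sum_{\alpha,\langle xy\rangle}n_{\alpha x}n_{\alpha y}+\frac{\max(0,U')}2\sum_{\alpha,x}n_{\alpha x}(n_{\alpha x}-1)\\
&+\frac{Vc(Q)}2\sum_x(n_{1x}-n_{2x})^2-\frac{\mu-\mu_k}4\sum_{\alpha,b}D_{\alpha b}.
\end{aligned}\tag{11}
$$

To check this, expand in $u=n-k/2$ and use (8) together with $\hat w_-(Q)=\hat w_+(Q)+2c(Q)$. What remains of the quadratic part is $\frac12U'\sum u^2$.

- If $U'>0$, then $k=1$ and $u^2=n(n-1)+\frac14$.
- If $U'\le0$, use $u_x^2+u_y^2=D_b^2+kD_b+k^2/2-2n_xn_y$ on each bond.

Define

$$g_b=\max\{|D_b|,\mathbf 1[n_xn_y>0]\},$$

and call $b$ *bad* if $g_b\ne0$. A good bond carries the occupations $k$ and $0$.

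Let $G=\sum_{\alpha,b}g_{\alpha b}^2$. The first two terms of (11) are together at least $\eta VG/2$. For $k=1$ this holds because $g_b=|D_b|$, and for $k\ge2$ because $\gamma\ge\eta$. Hence $\mathcal E\ge\eta VG/4$ for small $\varepsilon$, and $\mathcal E=0$ when both layers are in ${\rm CB}_+$.

## V. Quantum and thermal fluctuations

We now prove Theorem 2. Constants $C$ depend only on $k$ and $\eta$. Distances are measured in the maximum norm on the torus, and a *square* is a ball in this norm, possibly a single site. We choose a small $\zeta\le1$, then a large $A\ge1$, and finally $\varepsilon$.

### A. Contours

Divide imaginary time into $N_\tau\ge4$ slabs of equal length $\tau_0$, with $8A\le\eta V\tau_0\le16A$. A *cell* is a site during one slab. Each cell is *adjacent* to 6 others and *touches* 26.

For one layer put $g(x)=\sum_{b\ni x}g_b$. Mark a cell if, at some time in its slab,

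1. a particle jumps into or out of its site, or
2. its site lies in a square on which the average of $g$ is at least $\zeta$.

A *contour* is a component of the marked cells under touching. A jump or a bad bond marks both of its ends, and a square in rule 2 is marked entirely. Each of these therefore lies within one contour.

Put $\sigma_x=1$ if $n_x$ agrees with ${\rm CB}_+$, and $\sigma_x=-1$ otherwise. A cell receives the value of $\sigma$ at the start of its slab. An unmarked cell is static, and adjacent unmarked cells have the same $\sigma$.

Let $\Gamma$ be a nonempty set of cells, with section $\Gamma_j$ in slab $j$. Its *collar* consists of the outside cells adjacent to it. A *labeling* is a function $\lambda=\pm1$ on the outside cells that agrees on adjacent cells. It is determined by its values on the collar, so there are at most $64^{|\Gamma|}$ labelings.

Let $E(\Gamma,\lambda)$ be the event, for one layer, that $\Gamma$ is a union of contours and $\sigma=\lambda$ on the collar. On this event, at every time in slab $j$,

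$$
\sum_{y\in\square\setminus\Gamma_j}g(y)\le\zeta|\square|\qquad\text{for every square }\square\text{ that meets }\Gamma_j.\tag{12}
$$

Indeed, a square that violated (12) would be marked entirely, and so would lie inside $\Gamma_j$.

### B. Energy of a contour

Suppose that $E(\Gamma,\lambda)$ holds in *both* layers. Let $R_\pm$ be the outside cells with $\lambda=\pm1$. In both layers, keep the trajectory on $R_+$, translate the trajectory on $R_-$ by one site, and fill the remaining cells with static ${\rm CB}_+$.

The pieces do not overlap, because $R_+$ and $R_-$ are not adjacent. Their boundary cells are collar cells and now all carry static ${\rm CB}_+$. The result $n'$ is therefore an admissible trajectory. Its jumps are those of $n$ outside $\Gamma$, with unchanged weights.

**Lemma 2.** *If $\zeta$ and $\varepsilon$ are small, then at every time*

$$\mathcal E(n)-\mathcal E(n')\ge\eta VG_\Gamma/4,$$

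*where $G_\Gamma$ is the part of $G$ on the bonds of $\Gamma_j$.*

*Proof.* Split $D=D^\Gamma+D^++D^-$ according to the region containing each bond. The new field is $D^++\mathsf SD^-$, where $\mathsf S$ is the translation. The local terms of (11) outside $\Gamma$ are carried along, and those inside are removed. Hence

$$
\mathcal E(n)-\mathcal E(n')\ge\Big(\frac{\eta}2-\frac{\varepsilon}4\Big)VG_\Gamma+V(D^\Gamma,M'(D^++D^-))+V(D^+,M'(1-\mathsf S)D^-).\tag{13}
$$

If $\Gamma_j$ is empty, then $\lambda$ is constant in the slab and the energy does not change. Assume from now on that it is not empty, and write $g=g_1+g_2$.

For $x\in\Gamma_j$, summing (12) over dyadic shells gives

$$\sum_{y\notin\Gamma_j}g(y)(1+|x-y|)^{-3}\le C\zeta.$$

By Lemma 1, the first cross term in (13) is at most $C\zeta VG_\Gamma$ in modulus.

The second cross term is bounded by

$$CV\sum_{x\in R_+,\,y\in R_-}g(x)g(y)|x-y|^{-4}.$$

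Let $r_x$ be the distance from $x$ to $\Gamma_j$. Spread $g(x)$ uniformly over the square $\square_x$ of radius $\lfloor r_x/2\rfloor$ centered at $x$. This square has the same label as $x$ and contains at least $r_x^2$ sites.

If $z\in\square_x$, then $|x-z|\le r_z\le3r_x/2$. Applying (12) to the square of radius $r_z$ centered at $z$ shows that the spread density is at most $C\zeta$.

Sites with opposite labels satisfy $|x-y|\ge\max(r_x,r_y)$. Thus $|z-z'|\le2|x-y|$ for $z\in\square_x$ and $z'\in\square_y$, and the second cross term is at most

$$CV\zeta^2\sum_{z\in R_+,\,z'\in R_-}|z-z'|^{-4}.$$

Extend $\lambda$ to $\Gamma_j$ by the current value of $\sigma$ in layer 1. Any bond across which $\lambda$ changes is then a bad bond of $\Gamma_j$. For each displacement $v$, join $z$ to $z+v$ by translates of a fixed shortest lattice path. It follows that at most $2|v|G_\Gamma$ pairs with that displacement have opposite labels.

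Since $\sum_{v\ne0}|v|^{-3}<\infty$, the second cross term is at most $C\zeta^2VG_\Gamma$. Taking $\zeta$ and $\varepsilon$ small completes the proof. ∎

### C. Probability of a contour

Translating a domain in only one layer would change the interlayer energy in proportion to its area. Inequality (4) lets us avoid this.

**Lemma 3.** *For small $\varepsilon$,*

$${\rm Prob}\big(E(\Gamma,\lambda)\text{ in layer }1\big)\le p^{|\Gamma|},\qquad p=e(k+2)e^{-A\zeta/128}.$$

*Proof.* Apply (4) to $\nu$ and its restriction to $E$. This gives

$${\rm Prob}(E\text{ in layer }1)\le{\rm Prob}(E\text{ in both layers})^{1/2}.$$

Given $(\Gamma,\lambda)$, the trajectory $n'$ determines $n$ outside $\Gamma$. By Lemma 2, the probability for both layers is therefore at most $I^2$. Here $I$ is the integral over one-layer trajectories in $\Gamma$ of

$$\Big(\prod_{\rm jumps}t\sqrt{n_x(n_y+1)}\Big)\exp\Big[-\frac{\eta V}4\int G_j\,d\tau\Big],$$

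restricted to those compatible with $E$. The collar is frozen according to $\lambda$, and $G_j$ is the sum of $g_b^2$ over the bonds with an end in $\Gamma_j$. We must show that $I\le p^{|\Gamma|}$.

Let $J_j$ be the number of jumps in $\Gamma_j$, and $J=\sum_jJ_j$. A jump changes $g_b$ by at most one, on at most seven bonds. Hence, within a slab,

$$\sum_b\max_\tau g_b\le7J_j+\tau_0^{-1}\int G_j\,d\tau.$$

By the Vitali covering lemma, the squares of rule 2 cover at most $(18/\zeta)\sum_b\max_\tau g_b$ sites. Rule 1 marks at most $2J_j$ sites. Consequently

$$|\Gamma|\le\frac{128}\zeta\Big(J+\tau_0^{-1}\int_0^\beta G_j\,d\tau\Big).$$

Since $A/\tau_0\le\eta V/8$, we obtain $I\le e^{-A\zeta|\Gamma|/128}I'$. In $I'$ the hopping is $te^A$, the potential is $\eta VG_j/8$, and the marking constraint is dropped.

Let $H_j$ be the Hamiltonian on $\Gamma_j$ with this hopping and potential. Tensor $e^{-\tau_0H_j}$ with the rank-one projector onto the checkerboard values that $\lambda$ prescribes outside $\Gamma_j$. The trace of the product of these operators bounds $I'$, so

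$$I'\le\prod_j{\rm Tr}\,e^{-\tau_0H_j}.$$

Each bond at $x$ has $g_b\ge n_x-k$, so $G_j\ge2\sum_{x\in\Gamma_j}(n_x-k)_+$. The hopping term is at least $-4te^A\sum_{x\in\Gamma_j} n_x$. If $4te^A\le\eta V/8$, then

$$
H_j\ge\frac{\eta V}8\sum_{x\in\Gamma_j}(n_x-k)_+-4te^Ak|\Gamma_j|.\tag{14}
$$

If also $4te^Ak\tau_0\le1$, this gives ${\rm Tr}\,e^{-\tau_0H_j}\le[e(k+2)]^{|\Gamma_j|}$. Both conditions hold for small $\varepsilon$. ∎

### D. Long-range order

We work in layer 1. Call a contour *small* if its spatial diameter is less than $L/4$, and *large* otherwise. An *edge* is a pair of adjacent cells.

For a contour $Y$, put $s_Y(uv)=\sigma_u\sigma_v$ if the edge $uv$ has an end in $Y$, and $s_Y(uv)=1$ otherwise. Then $\prod_Ys_Y(uv)=\sigma_u\sigma_v$ on every edge.

Let $\bar Y$ consist of $Y$ and the cells touching it. This set is connected by edges and contains no other marked cells. Hence $s_Y(uv)=\sigma_u\sigma_v$ on every edge within $\bar Y$, and the product of $s_Y$ around any elementary plaquette is one.

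If $Y$ is small, the three winding loops of the space-time torus can be chosen to avoid it. Therefore $s_Y(uv)=\lambda_Y(u)\lambda_Y(v)$ for a function $\lambda_Y=\pm1$, which we take to be $1$ outside the spatial bounding rectangle of $Y$. The product $\lambda_Y\sigma$ is constant on $\bar Y$, so $E(Y,\pm\lambda_Y)$ occurs for one choice of sign.

Now put $\lambda_\infty=\sigma\prod_{Y\,{\rm small}}\lambda_Y$. It can change only across edges with an end in a large contour. If $Y'$ is large and $Y$ is small, then $\bar Y'$ is connected, avoids $Y$, and leaves the bounding rectangle of $Y$. Thus $\lambda_Y=1$ on $\bar Y'$. It follows that $E(\Gamma,\lambda_\infty)$ occurs, with $\Gamma$ the union of all large contours, whenever this union is nonempty.

At most $(26e)^l$ possible contours of size $l$ contain a given cell. Set $p_1=64\cdot26e\,p$, and choose $A$ so large that $p_1\le e^{-8}$. By Lemma 3, the probability that any large contour exists is at most

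$$\exp\Big(L^2N_\tau\sum_{l\ge L/4}p_1^{\,l}\Big)-1.$$

This tends to zero, because $N_\tau\le\beta V\le e^L$.

When there is no large contour, $\lambda_\infty$ is constant. A cell $u$ can then have $\sigma_u\ne\lambda_\infty$ only if $\lambda_Y(u)=-1$ for some small $Y$. Such a $Y$ has a cell in the slab of $u$, within distance $|Y|$ of $u$. The probability of this is at most $\delta_1=\sum_{l\ge1}(2l+1)^2p_1^{\,l}$. Hence, uniformly in $x$ and $y$,

$$
\langle\sigma_x\sigma_y\rangle\ge1-4\delta_1-o(1).\tag{15}
$$

It remains to pass from $\sigma$ to the density. Normalize the energy as in (11), so that $Z\ge1$. The estimate (14) applies to the full layers, with $t$ in place of $te^A$, and shows that $Z$ and $\langle N_\alpha^2\rangle$ are finite. Combining it with the Peierls–Bogoliubov inequality and $\mathcal E\ge\eta VG/4$ gives

$$e^{\beta\eta V\langle G\rangle/8}\le{\rm Tr}\,e^{-\beta(H-\eta VG/8)}\le\big[e^{4tk\beta}(k+2)\big]^{2L^2}.$$

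Thus $\langle G\rangle\le C\varepsilon L^2$, and in particular $|n-k/2|\le C\varepsilon$.

At a site whose four bonds are good, $n_x=\frac k2(1+e^{iQ\cdot x}\sigma_x)$. At any other site the error in this formula is at most $Cg(x)$. With (15), this yields

$$\langle|m_1|\rangle\ge\frac k2(1-4\delta_1)-C\varepsilon-o(1).$$

Taking $A$ large and then $\varepsilon$ small gives $\langle m_1^2\rangle\ge k^2/4-\delta/2$ for large $L$. For $d<\infty$, Eq. (6) gives $\langle m_1^2\rangle-\langle m_1m_2\rangle=O(L^{-2})$. This completes the proof of Theorem 2. ∎

## VI. Conclusions

The interlayer interaction between perpendicular dipoles is negative at every wave vector. As a result, any solid or supersolid formed in two identical, aligned layers has the same Bragg peaks within and between the layers. The region of independent checkerboards in the bilayer phase diagram is therefore absent in the thermodynamic limit with the full interaction. Equation (7) gives the system size at which locking must appear.

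We have also proved that the checkerboards at fillings $1/2$ and $1$, and their higher analogues, are stable against quantum and thermal fluctuations for unbounded occupations and the untruncated interaction. The required coupling stays bounded as the separation grows.

Superfluid order in the lightly doped solids, the solid at filling $3/4$, and the intermediate superfluid at unit filling still rest on numerical evidence.
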